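# Coulomb systems at positive temperature in magnetic fields of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading order, as $Z\to\infty$, of the pressure and the canonical free energy of trapped electrons with nuclear charges of order $Z$ in a homogeneous magnetic field $B$. There is no restriction on the growth of $B$. For $B\ll Z^3$ the answer is magnetic Thomas–Fermi theory. For $Z^{4/3}\ll B\lesssim Z^3$ it is a thermal density matrix theory. For $B\gg Z^3$ it is a two-fluid model with a sharp ionization transition at temperatures of order $Z^2\ln(B/Z^3)$.

## 1. Introduction

**Previous results.** At temperature $T=0$, Lieb, Solovej and Yngvason [LSY1, LSY2] found the leading energy of a heavy atom for all $B$. It is given by magnetic Thomas–Fermi (MTF) theory for $B\ll Z^3$, by a density matrix (DM) functional for $B\gg Z^{4/3}$, and by a one-dimensional hyperstrong (HS) functional for $B\gg Z^3$. Ivrii [I] obtained finer semiclassical asymptotics. Fournais and Madsen [FM] treated general interactions at $T=0$ for $B\ll Z^3$.

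At $T>0$, Narnhofer and Thirring [NT] treated $B=0$. Hauksson and Yngvason [HY] proved that the ratio of the quantum pressure to the MTF pressure tends to $1$ if $B/Z^3\to0$, at fixed scaled temperature and without a rate. They left open the canonical free energy, and the extension of the classification of [LSY1] to positive temperature. Lewin, Madsen and Triay [LMT] later obtained the canonical free energy for fields too weak to affect the limit. To my knowledge, [HY] is still the best result for strong fields at $T>0$.

**New results.** We solve both of these open problems.

* Theorem 1(a) contains the theorem of [HY]. It adds the canonical ensemble, uniformity down to $T=0$, and a power-law rate for traps of polynomial type.
* Theorem 1(b) covers $B\sim Z^3$ in both ensembles. Theorem 1(c) shows that the conclusion of [HY] is false for $B\gg Z^3$.
* Theorem 2 gives the asymptotics for all $B\gg Z^3$ and proves the ionization transition.

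The canonical ensemble is handled by a positive-temperature version of Lieb's variational principle with an optimal constant (Proposition 3). We do not optimize the rates.

## 2. Setting and results

Write $x=(u,z)\in\mathbb R^2\times\mathbb R$ and $w(x)=1/|x|$. Fix finitely many points $X_k=(Y_k,z_k)$ and charges $\zeta_k>0$, and put $\Phi=\sum_k\zeta_kw(\cdot-X_k)$. The trap $W$ is continuous and satisfies
$$\sum_{j\in\mathbb Z^3}\ \sup_{j+[0,1]^3}e^{-tW}<\infty\qquad\text{for all }t>0.\tag{W}$$
In particular $W\to\infty$ at infinity. Adding a constant, we assume $W\ge1$.

The hypotheses of [HY] imply (W). Indeed, there $W=W^r*g_r^2$ with $e^{-tW^r}\in L^1$ and $g_r^2\in C_c^\infty$ a probability density, and Jensen's inequality gives $e^{-tW}\le e^{-tW^r}*g_r^2$.

We say that $W$ has *polynomial type* if $W\ge c|x|^\alpha$ and $|\nabla W|\le C(1+|x|)^m$ for some positive $c,\alpha,C,m$.

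Let $B>0$ and $A_B=\frac B2(-x_2,x_1,0)$. Given a length $\ell$ and an energy $E$, the Hamiltonian on $\bigwedge^NL^2(\mathbb R^3;\mathbb C^2)$ is
$$\sum_i\Big([\boldsymbol\sigma\cdot(-i\nabla+A_B)]_i^2-\frac Z\ell\Phi(x_i/\ell)+E\,W(x_i/\ell)\Big)+\sum_{i<j}w(x_i-x_j).$$
By dilation it is unitarily equivalent to $EH_N$, where
$$H_N=\sum_i\big(K_i+W(x_i)-g\Phi(x_i)\big)+\frac gZ\sum_{i<j}w(x_i-x_j),\qquad K=h^2[\boldsymbol\sigma\cdot(-i\nabla+A_b)]^2,\tag{1}$$
with $h^2=1/(E\ell^2)$, $b=B\ell^2$ and $g=Z/(E\ell)$. At temperature $E\tau$ and chemical potential $E\mu$, the free energy and the pressure in units of $ZE$ are
$$f^{\rm QM}(N/Z)=-\frac\tau Z\ln\operatorname{tr}e^{-H_N/\tau},\qquad p^{\rm QM}(\mu)=\frac\tau Z\ln\sum_{N\ge0}\operatorname{tr}e^{-(H_N-\mu N)/\tau}.$$
At $\tau=0$ we take limits, and "Gibbs state" means a ground state.

### 2.1 Three one-body models

Each model has a trace $\operatorname{Tr}$ and a kinetic energy operator. Put $d=b/(2\pi Z)$, $d_0=b/2\pi$, and $d_\nu=b/\pi$ for $\nu\ge1$.

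* **H (Hartree).** $\Gamma$ is an operator on $L^2(\mathbb R^3;\mathbb C^2)$, $\operatorname{Tr}=Z^{-1}\operatorname{tr}$, and the kinetic operator is $K$.
* **DM.** $\Gamma=(\Gamma_u)_{u\in\mathbb R^2}$ is a measurable family of operators on $L^2(\mathbb R)$, $\operatorname{Tr}\Gamma=d\int\operatorname{tr}\Gamma_u\,du$, and the kinetic operator is $-h^2\partial_z^2$.
* **MTF.** $\Gamma(\nu,\xi,x)$ is a function on $\mathbb N_0\times\mathbb R\times\mathbb R^3$, $\operatorname{Tr}\Gamma=\sum_\nu\frac{d_\nu}{2\pi Z}\iint\Gamma\,d\xi\,dx$, and the kinetic operator is multiplication by $e_{\nu,\xi}=h^2(\xi^2+2b\nu)$.

A *state* is a $\Gamma$ with $0\le\Gamma\le1$, finite trace and finite kinetic energy $\mathcal K(\Gamma)$. Its density $\rho=\rho_\Gamma$ is defined by $\int U\rho=\operatorname{Tr}(U\Gamma)$ for bounded $U(x)$. With $s(t)=-t\ln t-(1-t)\ln(1-t)$ and $D(\rho)=\frac12\int\rho\,(w*\rho)$, set
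$$\mathcal S=\operatorname{Tr}s(\Gamma),\qquad\mathcal E=\mathcal K+\int W\rho,\qquad\mathcal F=\mathcal E-g\int\Phi\rho+gD(\rho)-\tau\mathcal S.$$
For each model $X$, optimizing over states with $\mathcal E<\infty$, define
$$f^X(\lambda)=\inf_{\operatorname{Tr}\Gamma=\lambda}\mathcal F(\Gamma),\qquad p^X(\mu)=\sup_\Gamma\{\mu\operatorname{Tr}\Gamma-\mathcal F(\Gamma)\}.$$

### 2.2 Fields up to order $Z^3$

**Scaling I** is that of [HY]: $\beta=B/Z^{4/3}$, $\ell=Z^{-1/3}(1+\beta)^{-2/5}$ and $E=Z/\ell$. Then $g=1$ and
$$h^5=Z^{-5/3}+\frac B{Z^3},\quad\frac1{Zh^3}=(1+\beta)^{-3/5},\quad\frac b{Zh}=\frac\beta{1+\beta},\quad h^2b=\frac{\beta}{(1+\beta)^{2/5}}.\tag2$$

In this scaling $p^{\rm MTF}$ is the MTF pressure of [HY], with momentum measure $d\xi/2\pi$. That pressure is the infimum over $\rho$ of
$$\mathcal P[\rho]=\tau\operatorname{Tr}\ln\big(1+e^{-(e_{\nu,\xi}+W-\Phi+w*\rho-\mu)/\tau}\big)+D(\rho).$$
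Indeed, $D(\rho_\Gamma)\ge\int(w*\rho)\rho_\Gamma-D(\rho)$ gives $p^{\rm MTF}\le\mathcal P[\rho]$. Equality holds for the solution $\rho$ of the MTF equation [HY, §2], as one sees by taking $\Gamma$ to be its Fermi–Dirac distribution.

A *modulus* is a nondecreasing function $\omega:(0,\infty)\to[0,\infty]$ with $\omega(0+)=0$. When $W$ has polynomial type, we also require $\omega(t)=O(t^\delta)$ as $t\to0$, for some $\delta>0$.

**Theorem 1.** Use Scaling I and fix $M>1$. Put
$$\Delta^X=|p^{\rm QM}(\mu)-p^X(\mu)|+|f^{\rm QM}(N/Z)-f^X(N/Z)|.$$
There is a modulus $\omega$, depending only on $M,W,\Phi$, such that (a) and (b) hold whenever $Z\ge1$, $B\le MZ^3$, $0\le\tau\le M$, $|\mu|\le M$ and $M^{-1}\le N/Z\le M$.

(a) $\Delta^{\rm MTF}\le\omega(Z^{-5/3}+B/Z^3)$. For fixed $\tau>0$ and $\mu$, $p^{\rm MTF}$ is bounded below by a positive constant independent of $Z,B$.

(b) $\Delta^{\rm DM}\le\omega(Z^{4/3}/B)$. If $Z\to\infty$, $B/Z^3\to\eta\in(0,\infty)$ and $N/Z\to\lambda$ with $\tau,\mu$ fixed, then $p^{\rm QM}$ and $f^{\rm QM}$ converge to $p^{\rm DM}(\mu)$ and $f^{\rm DM}(\lambda)$ with parameters $h=\eta^{1/5}$, $d=h/2\pi$.

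(c) If instead $Z\to\infty$ and $B/Z^3\to\infty$ with $\tau>0$ and $\mu$ fixed, then $p^{\rm QM}/p^{\rm MTF}\to0$.

### 2.3 Hyperstrong fields

**Scaling II** uses the length and energy scales of the hyperstrong atom. Define $L>0$ by $L^2e^L=B/Z^3$, so that $L\sim\ln(B/Z^3)$ as $B/Z^3\to\infty$. Take $\ell=1/(ZL)$, $E=Z^2L^2$ and temperature $\theta Z^2L$. Then
$$h=1,\qquad b=Ze^L,\qquad g=1/L,\qquad\tau=\theta/L.$$

Let $\mathcal Y=\{Y_k\}$ be the set of field lines that carry nuclei. Put
$$\Phi_Y=\sum_{k:\,Y_k=Y}\zeta_k\delta_{z_k},\qquad J_u=-\partial_z^2+W(u,\cdot),\qquad e_0=\inf_u\inf\operatorname{spec}J_u.$$
For nonnegative line densities $n=(n_Y)_{Y\in\mathcal Y}$, let $|n|=\sum_Y\int n_Y$ and
$$\mathcal E^{\rm HS}(n)=\sum_Y\Big(\langle\sqrt{n_Y},(J_Y-\Phi_Y)\sqrt{n_Y}\rangle+\frac12\int n_Y^2\Big).$$
Define
$$f^{\rm HS}(\lambda)=\min_{|n|\le\lambda}\big\{\mathcal E^{\rm HS}(n)+(e_0-\theta)(\lambda-|n|)\big\},\qquad p^{\rm HS}(\mu)=\max_n\{\mu|n|-\mathcal E^{\rm HS}(n)\}.\tag3$$
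The optimizers exist by the direct method, since the form domain of $J_Y$ embeds compactly in $L^2\cap C_0$. They are unique because $\mathcal E^{\rm HS}$ is strictly convex. In (3), $n$ describes bound electrons and $\lambda-|n|$ is the mass of an ionized gas.

**Theorem 2.** Use Scaling II and fix $\theta\ge0$. Let $Z\to\infty$ and $B/Z^3\to\infty$, at arbitrary relative rates, and let $N/Z\to\lambda>0$.

(a) $f^{\rm QM}(N/Z)\to f^{\rm HS}(\lambda)$.

(b) $p^{\rm QM}(\mu)\to p^{\rm HS}(\mu)$ if $\mu<e_0-\theta$, and $p^{\rm QM}(\mu)\to\infty$ if $\mu>e_0-\theta$.

(c) Let $Z\rho$ be the density of the canonical Gibbs state, and let $n$ be the minimizer for $f^{\rm HS}(\lambda)$. For $Y\in\mathcal Y$, $0<c<1$ and bounded continuous $\chi$,
$$\int_{|u-Y|\le e^{-cL/2}}\chi(z)\rho(x)\,dx\to\int\chi\,n_Y.$$

(d) This minimizer vanishes if and only if
$$\theta\ge\theta_c:=e_0-\min_Y\inf\operatorname{spec}(J_Y-\Phi_Y).$$
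If $\theta_c>0$, then $f^{\rm HS}$ is not analytic in $\theta$ at $\theta_c$.

For example, $\theta_c>0$ whenever a nucleus lies on a line that attains $e_0$. We make no claim about the pressure at $\mu=e_0-\theta$.

The transition arises because the attraction to a nucleus and the entropy of the lowest Landau level are both logarithmic in the transverse distance. This resembles Manning's counterion condensation [M].

## 3. A canonical variational principle

Let $\kappa_N=N!\,e^N/N^N$. This sequence is increasing, and $\kappa_N\le e\sqrt N$. We write $S$ for the von Neumann entropy.

**Proposition 3.** Let $0\le\gamma\le1$ have finite rank and trace $N\in\mathbb N$. There is an $N$-fermion state $\Omega$ with one-body density matrix $\gamma$ such that
$$S(\Omega)\ge\operatorname{tr}s(\gamma)-\ln\kappa_N.$$
Moreover, for every pair interaction $v\ge0$, its interaction energy is at most the Hartree–Fock (direct minus exchange) energy of $\gamma$.

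Without the entropy bound this is Lieb's principle [L]. The constant is optimal. To see this, take $\gamma=N/m$ times a projection of rank $m$, note that $S(\Omega)\le\ln\binom mN$, and let $m\to\infty$.

The proof uses maximum-entropy sampling [CDL] and the following case of Hoeffding's theorem [H, Theorem 5]. If a sum of $m$ independent Bernoulli variables has integer mean $r$, then it equals $r$ with probability at least $\binom mr(r/m)^r(1-r/m)^{m-r}$.

*Proof.* Diagonalize $\gamma=\sum\alpha_j|\psi_j\rangle\langle\psi_j|$. Orbitals with $\alpha_j=1$ will always be occupied. Number those with $0<\alpha_j<1$ as $1,\dots,m$. We may assume $m>0$. Then $r=\sum_{j\le m}\alpha_j$ is an integer with $0<r<m$ and $r\le N$.

For $y\in\mathbb R^m$ and $I\subset\{1,\dots,m\}$, put $y(I)=\sum_{j\in I}y_j$ and
$$\Psi(y)=\ln\sum_{|I|=r}e^{y(I)}-\sum_{j\le m}\alpha_jy_j.$$
This function is invariant under adding a constant to all $y_j$. It is bounded below by $\max_{|I|=r}y(I)-\sum\alpha_jy_j$, which is homogeneous, and positive for nonconstant $y$ because $0<\alpha_j<1$. Hence $\Psi$ has a minimizer $y$.

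By stationarity, the law $\pi(I)\propto e^{y(I)}$ on $r$-subsets satisfies $\pi(j\in I)=\alpha_j$. Its entropy is therefore $\Psi(y)$. Let $\Omega$ be the corresponding mixture of Slater determinants. It has one-body density matrix $\gamma$.

Shift $y$ so that the numbers $e^{y_j}/(1+e^{y_j})$ sum to $r$. Let $\Sigma$ be a sum of independent Bernoulli variables with these parameters. Then
$$S(\Omega)=\sum_{j\le m}\big[\ln(1+e^{y_j})-\alpha_jy_j\big]+\ln\mathbb P(\Sigma=r).$$
Each bracket is at least $s(\alpha_j)$. Hoeffding's bound equals $\kappa_m/(\kappa_r\kappa_{m-r})\ge1/\kappa_N$. This proves the entropy estimate.

For $j\ne k$, let $\mathsf e_i$ be the elementary symmetric polynomials in $(e^{y_l})_{l\ne j,k}$. The covariance of the events $j\in I$ and $k\in I$ is a positive multiple of $\mathsf e_{r-2}\mathsf e_r-\mathsf e_{r-1}^2$, which is nonpositive by Newton's inequality. Thus any two orbitals are both occupied with probability at most $\alpha_j\alpha_k$. Since $v_{jk}=\langle\psi_j\wedge\psi_k,v\,\psi_j\wedge\psi_k\rangle\ge0$, the interaction energy is at most $\sum_{j<k}\alpha_j\alpha_kv_{jk}$. This is the Hartree–Fock expression. ∎

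The Gibbs variational principle now gives, in either scaling,
$$f^{\rm QM}(N/Z)\le f^{\rm H}(N/Z)+\tau Z^{-1}\ln(e\sqrt N).\tag4$$
Here a $\gamma$ of infinite rank is approximated by truncating its spectral sum and adding the lost trace to one fixed eigenvalue in $(0,1)$. Every term of $\mathcal F$ converges under this approximation.

## 4. Standard tools

**Fock space.** A state with one-body density matrix $\gamma$ has entropy at most $\operatorname{tr}s(\gamma)$. Equality holds for the gauge-invariant quasi-free state, whose interaction energy is the Hartree–Fock one; see [BLS]. In particular $p^{\rm QM}\ge p^{\rm H}\ge0$.

**Lieb–Thirring bound.** In all three models, for $t>0$ and $U\ge0$,
$$\int U\rho\le t\mathcal K+\frac CZ\int\Big(\frac b{h\,t^{1/2}}U^{3/2}+\frac1{h^3t^{3/2}}U^{5/2}\Big).\tag5$$
For H this is a rescaling of [LSY2, Theorem 2.1], which states that
$$\operatorname{tr}\big([\boldsymbol\sigma\cdot(-i\nabla+A_b)]^2-U\big)_-\le C\int(bU^{3/2}+U^{5/2}).$$
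For DM it follows from the one-dimensional inequality $\operatorname{tr}(-\partial_z^2-U)_-\le C\int U^{3/2}$ of [LT]. For MTF it follows by computing $\operatorname{Tr}(U-te_{\nu,\xi})_+$.

**Entropy bound.** In all three models, for $t>0$ and continuous $U$ bounded below,
$$\mathcal S\le t\mathcal K+\int U\rho+\frac CZ\Big(\frac b{h\,t^{1/2}}+\frac1{h^3t^{3/2}}\Big)\int e^{-U}.\tag6$$
For H, use $\mathcal S\le\operatorname{Tr}(A\Gamma)+\operatorname{Tr}e^{-A}$ with $A=tK+U$, and then the Golden–Thompson inequality. The spin-summed diagonal of $e^{-tK}$ is $\frac b{2\pi}\coth(th^2b)(4\pi th^2)^{-1/2}$, and $\coth y\le1+1/y$. The same factor occurs for MTF, and it occurs without the $\coth$ for DM.

**Berezin–Lieb inequality.** Each map $\mathcal T$ used below is linear and positive, with $\mathcal T(1)\le1$. For such maps,
$$\mathcal S(\mathcal T\Gamma)\ge\operatorname{Tr}\mathcal T(s(\Gamma)).\tag7$$
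Indeed, $s$ is concave and $s(0)=0$. So Jensen's inequality gives $s(\langle e,\mathcal T(\Gamma)e\rangle)\ge\langle e,\mathcal T(s(\Gamma))e\rangle$ for every unit vector $e$. Now sum over an eigenbasis of $\mathcal T\Gamma$, fibrewise for DM and MTF.

In particular, if $P_1,P_2$ are self-adjoint with $P_1^2+P_2^2=1$, the map $\Gamma\mapsto P_1\Gamma P_1\oplus P_2\Gamma P_2$ gives
$$\mathcal S(\Gamma)\le\mathcal S(P_1\Gamma P_1)+\mathcal S(P_2\Gamma P_2).\tag8$$

**Lowest Landau level.** Let $\Pi_\nu$ be the eigenprojection of the transverse Pauli operator for the eigenvalue $2b\nu$. Its spin-summed diagonal is $d_\nu$. The projection $\Pi_0$ acts on one spin component, and $|\Pi_0(u,u')|=\frac b{2\pi}e^{-b|u-u'|^2/4}$.

The unit vectors $\varphi_u=(2\pi/b)^{1/2}\Pi_0(\cdot,u)$ satisfy $\frac b{2\pi}\int|\varphi_u\rangle\langle\varphi_u|\,du=\Pi_0$. Also $\langle\varphi_u,f\rangle=(2\pi/b)^{1/2}f(u)$ for $f\in\operatorname{ran}\Pi_0$. Define maps between DM and H by
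$$\Gamma^\sharp=\frac b{2\pi}\int|\varphi_u\rangle\langle\varphi_u|\otimes\Gamma_u\,du,\qquad\gamma^\flat_u=\langle\varphi_u,\gamma\varphi_u\rangle_{L^2(\mathbb R^2;\mathbb C^2)}.$$
These formulas and (7) give two facts.

* The map $\sharp$ preserves $\operatorname{Tr}$ and $\mathcal K$, and does not decrease $\mathcal S$. It convolves the density in $u$ with the Gaussian $|\varphi_0|^2$ of width $b^{-1/2}$.
* If $\gamma=\Pi_0\gamma\Pi_0$, then $\flat$ preserves the density and $\mathcal K$, and does not decrease $\mathcal S$.

For a Hartree state $\gamma$, write $\gamma_0=\Pi_0\gamma\Pi_0$ and $\gamma_1=\Pi_0^\perp\gamma\Pi_0^\perp$, with densities $\rho_0,\rho_1$. Then $\mathcal K(\gamma)=\mathcal K(\gamma_0)+\mathcal K(\gamma_1)$. We have $K\ge2h^2b$ on $\operatorname{ran}\Pi_0^\perp$, and $K\ge-h^2\partial_z^2$ everywhere. Together with $\|\psi\|_\infty^2\le\|\psi\|\|\psi'\|$ on $\mathbb R$, the last bound gives
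$$\sup_z\int\rho_\gamma(u,z)\,du\le h^{-1}(\mathcal K\operatorname{Tr}\gamma)^{1/2}.\tag9$$

Finally, put $w_a(x)=(|x|^2+a^2)^{-1/2}\le w(x)$. This kernel is a mixture of Gaussians, hence positive definite.

## 5. Proof of Theorem 1

Constants and moduli may change from line to line. They depend only on $M,W,\Phi$.

### Step 1. A priori bounds

This step holds for all $B$. By (2), $b/(Zh)\le1$ and $1/(Zh^3)\le1$. For $1<q<3$ we have $\int(w-w_a)^q=C_qa^{3-q}$. So (5) with $t=a^{1/5}$ gives, for $a\le1$,
$$\|(w-w_a)*\rho\|_\infty\le Ca^{1/5}(1+\mathcal K).\tag{10}$$
Taking $a$ small yields $\int\Phi\rho\le\frac14\mathcal K+C+C\operatorname{Tr}\Gamma$. Combine this with (6) for $t=1/(4M)$ and $U=tW-C'$, with $C'$ large. The result is
$$\mathcal E-\int\Phi\rho-\tau\mathcal S-\mu\operatorname{Tr}\Gamma\ge\tfrac12\mathcal E-C.\tag{11}$$
Thus $0\le p^X\le C$, and only states with $\mathcal E\le C$ matter in the definition of $p^X$.

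Let $W_1(x)=\inf_y(W(y)+|x-y|)$. It is $1$-Lipschitz, satisfies $1\le W_1\le W$, and tends to infinity. We have $e^{-tW_1(x)}\le\sum_Qe^{-t\operatorname{dist}(x,Q)}\sup_Qe^{-tW}$, where the sum runs over the lattice cubes. So (W) implies $e^{-tW_1}\in L^1$ for all $t>0$. Put $m_R=1/\inf_{|x|\ge R}W_1$.

Small mass implies small entropy: for $0<m\le1$,
$$\mathcal K+\int W_1\rho\le C\quad\text{and}\quad\operatorname{Tr}\Gamma\le Cm\quad\Longrightarrow\quad\mathcal S\le\omega(m).\tag{12}$$
Indeed, (6) with $U=tW_1+m^{-1/2}$ and $t\le1$ gives
$$\mathcal S\le Ct+Cm^{1/2}+Ct^{-3/2}e^{-m^{-1/2}}\int e^{-tW_1},$$
and we optimize over $t$. If $W$ has polynomial type, then $W_1\ge c|x|^{\min(\alpha,1)}$. In that case $t=m^{1/2}$ gives a power bound, and $m_R$ decays like a power of $R$.

### Step 2. Reduction to Hartree theory

For all $B$,
$$0\le p^{\rm QM}(\mu)-p^{\rm H}(\mu)\le CZ^{-1/6}.\tag{13}$$
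To prove the upper bound, let $\gamma$ be the one-body density matrix of the grand canonical Gibbs state, and let $\rho=\rho_\gamma$. Put $\mathcal I=Z^{-2}\langle\sum_{i<j}w(x_i-x_j)\rangle\ge0$. Then
$$0\ge-p^{\rm QM}\ge\mathcal E(\gamma)-\int\Phi\rho-\tau\mathcal S(\gamma)-\mu\operatorname{Tr}\gamma+\mathcal I,$$
so $\mathcal E(\gamma)\le C$ by (11).

Following Onsager, apply the positive definiteness of $w_a$ to $Z^{-1}\sum_i\delta_{x_i}-\rho$. With (10) this gives
$$\mathcal I\ge\frac12\int\rho\,(w_a*\rho)-\frac{\operatorname{Tr}\gamma}{2Za}\ge D(\rho)-Ca^{1/5}-\frac C{Za}.$$
Choosing $a=Z^{-5/6}$ proves (13).

### Step 3. A comparison lemma

In Steps 3–6 we assume $B\le MZ^3$, so $h\le C$.

**Lemma 4.** Let $0<\epsilon\le1$. Suppose that for every state $\Gamma$ of model $X$ with $\mathcal E\le C$ and density $\rho$, there is a state $\Gamma'$ of model $X'$, with density $\rho'$, such that
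$$\mathcal K(\Gamma')\le\mathcal K(\Gamma)+C\epsilon,\qquad\mathcal S(\Gamma')\ge\mathcal S(\Gamma)-\omega(\epsilon),\qquad\int W_1\rho'\le C,$$
and, for all bounded Lipschitz $U$,
$$\Big|\int U(\rho'-\rho)\Big|\le C\epsilon\,(\|U\|_\infty+\|\nabla U\|_\infty).\tag{14}$$
Then $p^X\le p^{X'}+\omega(\epsilon)$.

*Proof.* Use (10) to replace $w$ by $w_a$. Then apply (14) to $U=1$, to $U=w_a(\cdot-X_k)$ and to $U=w_a*(\rho+\rho')$. This shows that the masses, the attractions and the repulsions of $\rho$ and $\rho'$ differ by at most $C(a^{1/5}+\epsilon a^{-2})$. For $a=\epsilon^{5/11}$ this is $C\epsilon^{1/11}$.

Choose $\chi^2+\tilde\chi^2=1$ with $\chi=1$ on $|x|\le R$, $\chi=0$ on $|x|\ge2R$, and gradients $O(1/R)$. Take $R$ so large that $\Phi\le1$ on $|x|\ge R$. The IMS localization formula gives
$$\mathcal K(\chi\Gamma'\chi)+\mathcal K(\tilde\chi\Gamma'\tilde\chi)\le\mathcal K(\Gamma')+CR^{-2}.$$
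The outer piece has trace at most $Cm_R$. By (8) and (12), discarding it loses at most $\omega(m_R)$ in entropy. Discarding it also lowers $D$. Hence $\Gamma''=\chi\Gamma'\chi$ satisfies
$$\mathcal F(\Gamma'')-\mu\operatorname{Tr}\Gamma''\le\mathcal F(\Gamma)-\mu\operatorname{Tr}\Gamma+\omega(\epsilon)+\omega(m_R)+CR^{-2}+\Big|\int\chi^2W(\rho'-\rho)\Big|.$$

For fixed $R$, the function $\chi^2W$ is a uniform limit of bounded Lipschitz functions. By (14), the last term therefore tends to $0$ with $\epsilon$, uniformly in $\Gamma$. Optimizing over $R$ proves the claim. If $W$ has polynomial type, the last term is at most $C\epsilon$ times a fixed power of $R$, and we take $R$ to be a small power of $1/\epsilon$. ∎

### Step 4. Hartree and MTF

We use the magnetic coherent operators of [Y, LSY2]. Let $G\in C_c^\infty(\mathbb R^3)$ be real with $\|G\|_2=1$, and put $G_y(x)=r^{-3/2}G((x-y)/r)$. Define positive operators by the kernels
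$$Q_{\nu,\xi,y}(x,x')=G_y(x)\,\Pi_\nu(u,u')\,\frac{e^{i\xi(z-z')}}{2\pi}\,G_y(x').$$
Then $\sum_\nu\int Q\,d\xi=G_y^2$ and $\operatorname{tr}(UQ)=\frac{d_\nu}{2\pi}\int UG_y^2$.

Put $\vartheta=h^2r^{-2}\|\nabla G\|_2^2$. The identity $G_yKG_y=\frac12(G_y^2K+KG_y^2)+h^2|\nabla G_y|^2$ gives
$$\operatorname{tr}(KQ)=\frac{d_\nu}{2\pi}(e_{\nu,\xi}+\vartheta),\qquad\sum_\nu\iint e_{\nu,\xi}\,Q\,d\xi\,dy=K+\vartheta.$$
Consider the two maps
$$\gamma\mapsto\frac{2\pi}{d_\nu}\operatorname{tr}(\gamma Q_{\nu,\xi,y}),\qquad\Gamma\mapsto\sum_\nu\iint\Gamma\,Q\,d\xi\,dy.$$
Both are positive, unital and $\operatorname{Tr}$-preserving, so they do not decrease $\mathcal S$. Both increase $\mathcal K$ by $\vartheta$ times the mass. Both convolve the density with a probability density supported in a ball of radius $Cr$.

For $h\le1$, Lemma 4 therefore applies in both directions with $\epsilon=r=h^{2/3}$. We obtain
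$$|p^{\rm H}-p^{\rm MTF}|\le\omega(h).\tag{15}$$

### Step 5. Hartree and DM

Let $\beta\ge1$ and $\epsilon=\beta^{-3/10}$. By (2) and $h\le C$, we have $(h^2b)^{-1}+b^{-1/2}\le C\epsilon$. The map $\sharp$ satisfies the hypotheses of Lemma 4.

Conversely, let $\gamma$ be a Hartree state with $\mathcal E\le C$. The Landau gap gives $\operatorname{Tr}\gamma_1\le C\epsilon$. The Gaussian kernel of $\Pi_0$ and Schur's test give $\|[\Pi_0,U]\|\le Cb^{-1/2}\|\nabla U\|_\infty$. Since
$$U-\Pi_0U\Pi_0-\Pi_0^\perp U\Pi_0^\perp=[\Pi_0,[\Pi_0,U]],$$
we get $|\int U(\rho-\rho_0-\rho_1)|\le C\epsilon\|\nabla U\|_\infty$. This proves (14) for $\rho'=\rho_0$.

Taking $U=\min(W_1,j)$ and $j\to\infty$ also gives $\int W_1(\rho_0+\rho_1)\le C$. By (8) and (12), $\mathcal S(\gamma_0)\ge\mathcal S(\gamma)-\omega(\epsilon)$. Thus $\Gamma'=(\gamma_0)^\flat$ satisfies the hypotheses of Lemma 4, and
$$|p^{\rm H}-p^{\rm DM}|\le\omega(1/\beta).\tag{16}$$

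We have $Z^{-1}\le h^3$ and $Z^{-1}\le C\beta^{-3/5}$. So (13), (15) and (16) prove the pressure estimates in (a) and (b).

### Step 6. Free energies

Each $f^X$ is finite and convex on $[0,\infty)$. Hence, for $\lambda>0$,
$$f^X(\lambda)=\sup_\mu\phi^X(\mu),\qquad\phi^X(\mu)=\mu\lambda-p^X(\mu).$$
We must confine $\mu$ to a fixed interval. We first show that $f^X(M+1)\le C$ for $X={\rm MTF}$, and for $X={\rm DM}$ when $\beta\ge1$.

* For MTF, let $P$ be the indicator of $\{|x|\le1,\ e_{\nu,\xi}\le\Lambda\}$ with $\Lambda\ge1$. By (2), $\operatorname{Tr}P\ge c\Lambda^{1/2}(b/h+h^{-3})/Z\ge c\Lambda^{1/2}$.
* For DM, let $P_u$ project onto the first $\lceil\Lambda/h\rceil$ Dirichlet modes of $[0,1]$ if $|u|\le1$, and let $P_u=0$ otherwise. Since $d\ge h/4\pi$, we have $\operatorname{Tr}P\ge\Lambda/4$.

For a large fixed $\Lambda$, some multiple $tP$ with $t\le1$ has trace $M+1$ and $\mathcal E\le C$. By (10) it has $\mathcal F\le C$, as required.

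For these $X$ and $M^{-1}\le\lambda\le M$, it follows that
$$\phi^X(\mu)\le\min\{\mu\lambda,\ C-\mu(M+1-\lambda)\},\qquad\phi^X(0)\ge-C.$$
So there is a constant $M'$ with $\phi^X(\pm M')\le\phi^X(0)-3$.

Apply (15) or (16) with $M'$ in place of $M$. Once the error is below $1$, both concave functions $\phi^X$ and $\phi^{\rm H}$ attain their maxima in $[-M',M']$. Therefore $|f^{\rm H}-f^X|$ obeys the same bound as $|p^{\rm H}-p^X|$.

For $\lambda=N/Z$ we have $f^{\rm QM}(\lambda)\ge\mu\lambda-p^{\rm QM}(\mu)$ for every $\mu$. Take $\mu$ to maximize $\phi^{\rm H}$. Then (13) and (4) give
$$-CZ^{-1/6}\le f^{\rm QM}-f^{\rm H}\le CZ^{-1}\ln(2Z).$$
This proves the free energy estimates in (a) and (b).

### Step 7. The remaining assertions

For the MTF state $P$ above, with $\Lambda=1$, we have
$$\mu\operatorname{Tr}(tP)-\mathcal F(tP)\ge t\operatorname{Tr}P\,\big(\tau\ln(1/t)-C\big).$$
Taking $t$ small gives $p^{\rm MTF}\ge c(\tau,\mu)>0$ for all $Z,B$. This completes (a).

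The function $p^{\rm DM}/d$ is a supremum of affine functions of $(h^2,d,\mu)$. It is finite for all $h,d>0$, by the proof of (11). Hence it is continuous. The Legendre argument of Step 6 transfers this continuity to $f^{\rm DM}$. By (2), $(h,d)\to(\eta^{1/5},\eta^{1/5}/2\pi)$. This completes (b).

In (c) we have $h\to\infty$. For Hartree states with $\mathcal E\le C$, (9) gives $\operatorname{Tr}\gamma\le CR/h+Cm_R$ for every $R$. So $\operatorname{Tr}\gamma\to0$ uniformly. Then $\mathcal S\to0$ by (12), and $\int\Phi\rho\to0$ by (10). Thus $p^{\rm H}\to0$, and (13) gives $p^{\rm QM}\to0$. ∎

## 6. Proof of Theorem 2

In §§6.1–6.2 we consider (1) under the slightly more general conditions
$$h=1,\qquad g=1/L,\qquad\tau=\theta g,\qquad1\le b\le Ze^L,\qquad Z,L\to\infty.\tag{17}$$
Put $a=e^{-L/2}$ and
$$q(u)=g\ln\frac{1+|u|^2}{a^2+|u|^2}=g\int_0^\infty e^{-t|u|^2}\big(e^{-ta^2}-e^{-t}\big)\frac{dt}t.$$
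This function is positive definite and radially decreasing, with $0\le q\le q(0)=1$. It tends to $0$ uniformly on $|u|\ge1/L$. Write $q_Y=q(\cdot-Y)$ and $\bar q=\max_Yq_Y$.

### 6.1 Coulomb potential and entropy

The replacement of the Coulomb potential by a delta function goes back to [LSY1, BSY]. We need a version that is valid at all transverse distances, together with a matching entropy bound.

**Lemma 5.** For each $u$, as forms on $H^1(\mathbb R)$,
$$\pm\big(gw_a(u,z)-q(u)\delta(z)\big)\le Cg\,(1-\partial_z^2).\tag{18}$$
For every Hartree state $\gamma$ with density $\rho$, and every $x'=(u',z')$,
$$\Big|g(w*\rho)(x')-\int q(u-u')\rho(u,z')\,du\Big|\le Cg(1+\mathcal E),\tag{19}$$
$$g\mathcal S\le\int(1-\bar q)\rho+g\big(\mathcal E+(\ln L)\operatorname{Tr}\gamma+C\big).\tag{20}$$

*Proof.* For $\psi\in H^1(\mathbb R)$,
$$\big||\psi(z)|^2-|\psi(0)|^2\big|\le C|z|^{1/2}\|\psi\|_{H^1}^2.\tag{21}$$
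Direct integration gives $g\int(w_a-w_1)\,dz=q(u)$. Also $0\le w_a-w_1\le\min(|z|^{-1},|z|^{-3})$, so $\int|z|^{1/2}(w_a-w_1)\,dz\le C$. Since $0\le w_1\le1$, (18) follows.

Given (18), it suffices for (19) to show that $(w-w_a)*\rho\le C(1+\mathcal K)$. We use $\rho\le2\rho_0+2\rho_1$.

The diamagnetic inequality and the hydrogen ground state bound give
$$w(\cdot-x')\le\frac{(-i\nabla+A_b)^2+b}{2\sqrt b}\le\frac{K+2b}{2\sqrt b}.$$
Since $K\ge2b$ on $\operatorname{ran}\Pi_0^\perp$, we get $w*\rho_1\le b^{-1/2}\mathcal K\le\mathcal K$.

For $\rho_0$, let $\Gamma=(\gamma_0)^\flat$ and $k(u)=\operatorname{tr}(-\partial_z^2\Gamma_u)$. Then $\rho_0(u,z)=d\,\Gamma_u(z,z)$ and $d\int k\le\mathcal K$. As in [EF], the function $F=\Gamma_u(\cdot,z)$ satisfies
$$\|F\|^2\le\Gamma_u(z,z),\qquad\|F'\|^2\le k(u)\Gamma_u(z,z),\qquad\Gamma_u(z,z)^2\le\|F\|\|F'\|.$$
Hence $\Gamma_u(z,z)\le k(u)^{1/2}$. The function $\int(w-w_a)\,dz=\ln(1+a^2/|u|^2)$ has $L^2(\mathbb R^2)$ norm $Ca$. By Cauchy–Schwarz and $d\le a^{-2}$,
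$$(w-w_a)*\rho_0\le Ca\,d^{1/2}\mathcal K^{1/2}\le C\mathcal K^{1/2}.$$
This proves (19).

For (20), apply (6) with $t=1$ and $U=W+L(1-\bar q)+\ln L$. The last term of (6) is at most
$$\frac CL\sum_Y\int e^{-W}\,\frac{1+|u-Y|^2}{a^2+|u-Y|^2}\,dx.$$
The fraction has integral at most $CL$ over any unit cube. So this expression is bounded, by (W). ∎

### 6.2 Lower bound

Fix $\mu\le e_0-\theta$, and let $n$ be the maximizer for $p^{\rm HS}(\mu)$. We claim that
$$p^{\rm HS}(\mu)=\frac12\sum_Y\int n_Y^2,\qquad J_Y+n_Y-\Phi_Y\ge\mu.\tag{22}$$
The identity follows from the variation $n\mapsto tn$. The inequality follows from the variation $n_Y\mapsto n_Y+t|\psi|^2$ with $t\downarrow0$, because $n\mapsto\int|(\sqrt n)'|^2$ is subadditive.

For $0\le t\le1$, put
$$\varepsilon_Y(u,t)=\inf\operatorname{spec}\big[(1-t)(J_u-\theta)+t(J_u+n_Y-\Phi_Y)\big].$$
This function is jointly continuous. Upper semicontinuity follows by testing with $C_c^\infty$ functions. For lower semicontinuity, consider normalized ground states along a convergent sequence $(u_j,t_j)$. They are bounded in $H^1$, and they are tight because $W\to\infty$. A subsequence converges weakly in $H^1$, strongly in $L^2$ and locally uniformly, so Fatou's lemma applies.

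At $u=Y$ both operators in the convex combination are at least $\mu$. Therefore
$$\varepsilon_Y(Y,t)\ge\mu,\qquad\text{with strict inequality for }0<t<1.\tag{23}$$
To see strictness, note that equality would give a common ground state of the two operators. The ground state of $J_Y$ is $C^1$ and has no zeros, so it cannot satisfy the jump condition imposed by $\Phi_Y$.

**Lemma 6.** Consider any sequence satisfying (17) with $N\le CZ$. Then
$$\liminf\big(f^{\rm QM}-\mu N/Z\big)\ge-p^{\rm HS}(\mu).$$
Suppose also that $f^{\rm QM}\le C$. Then the one-body density matrix $\gamma$ of the Gibbs state has $\mathcal E\le C$. Its density $\rho$ satisfies, for any fixed real $\chi_Y\in C_c(\mathbb R)$,
$$\begin{aligned}f^{\rm QM}-\mu\frac NZ+p^{\rm HS}(\mu)\ge{}&\sum_Y\int_{|u-Y|\le1/L}\big[\varepsilon_Y(Y,q_Y(u))-\mu\big]\rho\,dx\\&+\sum_Y\Big[\int q_Y\chi_Y\rho\,dx-\int n_Y\chi_Y-\frac12\int\chi_Y^2\Big]-o(1).\end{aligned}\tag{24}$$

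*Proof.* For the first claim we may pass to a subsequence with $f^{\rm QM}\le C$. The claim then follows from (24) with $\chi_Y=0$, and (23). So assume $f^{\rm QM}\le C$.

Put $\mathcal I=gZ^{-2}\langle\sum_{i<j}w(x_i-x_j)\rangle\ge0$. Then
$$f^{\rm QM}\ge\mathcal E(\gamma)-g\int\Phi\rho+\mathcal I-\theta g\,\mathcal S(\gamma).\tag{25}$$
By (9), (19) and (20), the right side is at least $(1-Cg)\mathcal E-C\mathcal E^{1/2}-C$. Thus $\mathcal E\le C$.

Let $j_Z$ be a centred Gaussian probability density on $\mathbb R$ of width $Z^{-1/2}$, and put $v(x)=q(u)j_Z(z)$. This kernel is positive definite, and $v(0)\le CZ^{1/2}$. Applying (18) and (21) in the variable $z_i$ gives
$$gw(x_i-x_j)\ge v(x_i-x_j)-C(g+Z^{-1/4})(1-\partial_{z_i}^2).$$
Since $N\le CZ$ and $\mathcal E\le C$, the error contributes $o(1)$ to $\mathcal I$.

Put $m_Y=n_Y+\chi_Y$. Apply the positive definiteness of $v$ to the measure
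$$Z^{-1}\sum_i\delta_{x_i}-\sum_Y\delta_Y\otimes m_Y(z)\,dz.$$
The self-energy is $Nv(0)/(2Z^2)=o(1)$. Also $j_Z*m_Y\to m_Y$ uniformly, and $q(Y-Y')\to0$ for $Y\ne Y'$. Hence
$$\mathcal I\ge\sum_Y\Big[\int q_Ym_Y\rho\,dx-\frac12\int m_Y^2\Big]-o(1).$$

Insert this bound, (19) and (20) into (25), and use (22) and $K\ge-\partial_z^2$. The left side of (24) is then at least the second line of (24) plus $\operatorname{Tr}[(A-\mu)\gamma]$, where $A=\int^\oplus A_u\,du$ and
$$A_u=J_u+\sum_Yq_Y(u)(n_Y-\Phi_Y)-\theta(1-\bar q(u)).$$

By (9), we may delete the $Y$-term of the sum on $|u-Y|>1/L$ at a cost $o(1)$. The discs $|u-Y|\le1/L$ are eventually disjoint. Outside them, the resulting operator is at least $e_0-\theta\ge\mu$. In the disc about $Y$ it is at least $\varepsilon_Y(u,q_Y(u))$, since $\bar q\ge q_Y$. By continuity this equals $\varepsilon_Y(Y,q_Y(u))+o(1)$, uniformly on the disc. This proves (24). ∎

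### 6.3 Upper bound

Now $b=Ze^L$, so $d=e^L/2\pi$. Fix the following data:

* real $\phi_Y\in C_c^\infty(\mathbb R)$ such that $n_Y=\phi_Y^2$ has $|n|<\lambda$;
* a normalized $\psi\in C_c^\infty(\mathbb R)$;
* a closed disc $\Delta\subset\mathbb R^2\setminus\mathcal Y$;
* $\chi\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ near $\mathcal Y\cup\Delta$.

Let $\Delta_Y$ be the disc about $Y$ of area $\|\phi_Y\|^2/d=O(a^2)$. Let $\Gamma_u$ be the projection onto $\phi_Y$ for $u\in\Delta_Y$, let $\Gamma_u=t|\psi\rangle\langle\psi|$ for $u\in\Delta$, and let $\Gamma_u=0$ otherwise. Put $\gamma=\chi\Gamma^\sharp\chi$.

Uniformly for $u$ in these discs, $\|\chi\varphi_u\|\to1$. The transverse kinetic energy of $\chi\varphi_u$ equals $\int|\nabla\chi|^2|\varphi_u|^2$, which tends to $0$ uniformly as well.

We can therefore choose $t$ so that $\operatorname{tr}\gamma=N$. Then $td|\Delta|\to\lambda-|n|$, so $t\in(0,1)$ eventually and $g\ln(1/t)\to1$. By (7),
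$$g\,\mathcal S(\gamma)\ge\lambda-|n|-o(1).$$

The density has the form $\rho=\sum_Yk_Y(u)n_Y(z)+k(u)|\psi(z)|^2$ and is supported in a fixed compact set. Here $\int k_Y\to1$. Also $\int|u-Y|^2k_Y\le Ca^2$, because $b^{-1}\le a^2$. Finally, $k\to(\lambda-|n|)1_\Delta/|\Delta|$ in $L^1$. Consequently
$$\mathcal E(\gamma)\to\sum_Y\langle\phi_Y,J_Y\phi_Y\rangle+\frac{\lambda-|n|}{|\Delta|}\int_\Delta\langle\psi,J_u\psi\rangle\,du.$$

From $q(u)\ge1-g|u|^2/a^2$ we get $\int q_Yk_Y\to1$. So (19) gives
$$g\int\Phi\rho\ge\sum_Y\int n_Y\,d\Phi_Y-o(1).$$
It also gives
$$gD(\rho)=\frac12\iiint q(u-u')\rho(u,z)\rho(u',z)\,du\,du'\,dz+o(1)\le\frac12\sum_Y\int n_Y^2+o(1).$$
Here we used $q\le1$ for the terms $k_Yk_Y$. All other terms vanish in the limit, because $q\to0$ uniformly away from the origin.

Now apply (4). Let $\phi_Y$ approximate the square roots of the minimizing densities in (3), in the form norm of $J_Y$. Choose $\psi$ and $\Delta$ so that the average of $\langle\psi,J_u\psi\rangle$ approaches $e_0$. This gives
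$$\limsup f^{\rm QM}(N/Z)\le f^{\rm HS}(\lambda).\tag{26}$$

### 6.4 Conclusion

**(a)** The problem defining $f^{\rm HS}(\lambda)$ is convex, and $n=0$ satisfies its constraint strictly. The Kuhn–Tucker theorem gives a number $\mu\le e_0-\theta$ with two properties: the minimizer $n$ is the maximizer for $p^{\rm HS}(\mu)$, and $(e_0-\theta-\mu)(\lambda-|n|)=0$. Thus $f^{\rm HS}(\lambda)=\mu\lambda-p^{\rm HS}(\mu)$. Lemma 6 and (26) prove (a).

**(b)** By (a), $\liminf p^{\rm QM}(\mu)\ge\mu\lambda-f^{\rm HS}(\lambda)$ for all $\lambda>0$. Also $p^{\rm QM}\ge0$. Taking $\lambda=|n|$ for an arbitrary $n\neq0$ shows that $\liminf p^{\rm QM}\ge p^{\rm HS}$. Since $f^{\rm HS}(\lambda)\le(e_0-\theta)\lambda$, the same inequality gives divergence for $\mu>e_0-\theta$.

Now let $\mu<\mu':=e_0-\theta$, and write $F_N=Zf^{\rm QM}(N/Z)$. Choose $\Lambda$ with $(p^{\rm HS}(\mu')+1)/\Lambda\le(\mu'-\mu)/2$. Lemma 6 holds along arbitrary sequences, so
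$$F_N-\mu N\ge-Z\big(p^{\rm HS}(\mu)+o(1)\big)\qquad\text{uniformly for }N\le\Lambda Z.$$

For $N>\Lambda Z$, replace $Z$ by $Z'=N/\Lambda$ in (1), keeping $b$ and $L$ fixed. This lowers $H_N$ and preserves (17). For large $Z$ and $L$, Lemma 6 at $\mu'$ then gives $F_N-\mu'N\ge-Z'(p^{\rm HS}(\mu')+1)$ for all such $N$. Hence $F_N-\mu N\ge(\mu'-\mu)N/2$.

Summing over $N$, or maximizing if $\theta=0$, we get
$$p^{\rm QM}(\mu)\le p^{\rm HS}(\mu)+o(1)+\tau Z^{-1}\ln(\Lambda Z+C).$$
This proves (b).

**(c)** With $\mu$ as in the proof of (a), the left side of (24) tends to $0$. First take $\chi_Y=0$. By (23) and continuity, for every $\delta>0$ the $\rho$-mass of $\{\delta\le q_Y\le1-\delta\}$ tends to $0$.

Next take $\chi_Y=t\chi$ for one $Y$, with $\chi\in C_c$, and zero for the others. Pass to the limit in (24), divide by $|t|$, and let $t\to0$ from either side. This gives $\int q_Y\chi\rho\to\int n_Y\chi$. The bound $\int W\rho\le C$ extends this to bounded continuous $\chi$.

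The tube $|u-Y|\le e^{-cL/2}$ equals $\{q_Y\ge c_L\}$ for a number $c_L\to c$. For $\delta<\min(c,1-c)$ and large $L$, its indicator differs from $q_Y$ by at most $\delta$ outside $\{\delta\le q_Y\le1-\delta\}$. Letting $\delta\to0$ proves (c).

**(d)** The functional minimized in (3) equals
$$(e_0-\theta)\lambda+\sum_Y\Big(\langle\sqrt{n_Y},(J_Y-\Phi_Y-e_0+\theta)\sqrt{n_Y}\rangle+\frac12\int n_Y^2\Big).$$
If $\theta\ge\theta_c$, the sum is positive unless $n=0$. If $\theta<\theta_c$, the sum is negative when $\sqrt{n_Y}$ is a small multiple of the ground state of $J_Y-\Phi_Y$ for a suitable $Y$, and the other densities vanish.

Thus $f^{\rm HS}(\lambda)-(e_0-\theta)\lambda$ vanishes for $\theta\ge\theta_c$ and is strictly negative for $\theta<\theta_c$. It is therefore not analytic at $\theta_c$. ∎

## References

[BLS] V. Bach, E. H. Lieb, J. P. Solovej, Generalized Hartree–Fock theory and the Hubbard model, *J. Stat. Phys.* 76 (1994).

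[BSY] B. Baumgartner, J. P. Solovej, J. Yngvason, Atoms in strong magnetic fields: the high field limit at fixed nuclear charge, *Commun. Math. Phys.* 212 (2000); arXiv:math-ph/9911025.

[CDL] X.-H. Chen, A. P. Dempster, J. S. Liu, Weighted finite population sampling to maximize entropy, *Biometrika* 81 (1994).

[EF] A. Eden, C. Foias, A simple proof of the generalized Lieb–Thirring inequalities in one-space dimension, *J. Math. Anal. Appl.* 162 (1991).

[FM] S. Fournais, P. S. Madsen, Semi-classical limit of confined fermionic systems in homogeneous magnetic fields, *Ann. Henri Poincaré* 21 (2020); arXiv:1907.00629.

[H] W. Hoeffding, On the distribution of the number of successes in independent trials, *Ann. Math. Statist.* 27 (1956).

[HY] B. Hauksson, J. Yngvason, Asymptotic exactness of magnetic Thomas–Fermi theory at nonzero temperature, *J. Stat. Phys.* 116 (2004); arXiv:math-ph/0308028.

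[I] V. Ivrii, Asymptotics of the ground state energy of heavy molecules in a strong magnetic field I, II, *Russian J. Math. Phys.* 4 (1996), 5 (1997).

[L] E. H. Lieb, Variational principle for many-fermion systems, *Phys. Rev. Lett.* 46 (1981).

[LMT] M. Lewin, P. S. Madsen, A. Triay, Semi-classical limit of large fermionic systems at positive temperature, *J. Math. Phys.* 60 (2019); arXiv:1902.00310.

[LSY1] E. H. Lieb, J. P. Solovej, J. Yngvason, Asymptotics of heavy atoms in high magnetic fields: I. Lowest Landau band regions, *Comm. Pure Appl. Math.* 47 (1994).

[LSY2] E. H. Lieb, J. P. Solovej, J. Yngvason, Asymptotics of heavy atoms in high magnetic fields: II. Semiclassical regions, *Commun. Math. Phys.* 161 (1994).

[LT] E. H. Lieb, W. Thirring, Inequalities for the moments of the eigenvalues of the Schrödinger Hamiltonian and their relation to Sobolev inequalities, in *Studies in Mathematical Physics*, Princeton University Press (1976).

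[M] G. S. Manning, Limiting laws and counterion condensation in polyelectrolyte solutions I, *J. Chem. Phys.* 51 (1969).

[NT] H. Narnhofer, W. Thirring, Asymptotic exactness of finite temperature Thomas–Fermi theory, *Ann. Phys.* 134 (1981).

[Y] J. Yngvason, Thomas–Fermi theory for matter in a magnetic field as a limit of quantum mechanics, *Lett. Math. Phys.* 22 (1991).
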